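# A short martingale proof that the second class particle in ASEP has a speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Corwin and Ghosal proved that a second class particle started at the step of the asymmetric simple exclusion process almost surely has an asymptotic speed, uniformly distributed on $[-1,1]$. We give a short, self-contained proof. A single-server queue provides, for each $v\in(-1,1)$, an explicit bounded martingale that detects on which side of the ray $x=vt$ the particle travels. Martingale convergence gives the existence of the speed, and the initial value of the martingale gives its law.

## 1. Introduction

Fix $R>L\ge 0$ with $R-L=1$. Each site of $\mathbb Z$ holds a first class particle, a second class particle or a hole, listed in decreasing order of priority. Neighbouring sites exchange their contents at rate $R$ if the left one has the higher priority, and at rate $L$ if the right one does.

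**Theorem** (Aggarwal–Corwin–Ghosal [1, Theorem 1.1]). *Start with first class particles at all negative sites, a second class particle at $0$, and holes at all positive sites. Let $X_t$ be the position of the second class particle at time $t$. Then $U=\lim_{t\to\infty}X_t/t$ exists almost surely and is uniformly distributed on $[-1,1]$.*

Applied to each particle of the multi-species ASEP, the theorem shows that the ASEP speed process is well defined. Both statements were conjectured by Amir, Angel and Valkó [2].

**Previous results.** Convergence in distribution is due to Ferrari and Kipnis [9] for $L=0$, and to Ferrari, Gonçalves and Martin [8] in general. For $L=0$, almost sure convergence was proved by Mountford and Guiol [12] and by Ferrari and Pimentel [10], and Cator and Pimentel [5] found the law of the speed for general rarefaction data. These three works use last passage percolation, which is unavailable when $L>0$.

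For $L>0$, the only earlier proof of almost sure convergence that I know is that of [1]. Drillick and Haunschmid-Sibitz [7] carried its strategy over to the stochastic six-vertex model. The proof in [1] uses:

- tail bounds for the height function, derived from the discrete Laguerre ensemble, from TASEP estimates and from Fredholm determinant asymptotics;
- effective hydrodynamic estimates for perturbed density profiles;
- a coupling of Rezakhanlou, iterated over a sequence of time scales;
- the previously known limit in distribution.

For other initial data with $L>0$, Borodin and Bufetov [3] found the limit in distribution for finite perturbations of the step. Bufetov and Dordzhiev [4] recently did so for general rarefaction data.

**What is new.** The contribution of this paper is the proof, which treats all $L\ge0$ at once and needs none of the ingredients listed above. It also uses no stationary measure, hydrodynamic limit or colour-position symmetry. We write down positive eigenfunctions of the ASEP generator and evaluate them along the trajectory. The resulting martingales give both the one law of large numbers that we need and the convergence of $X_t/t$. Only textbook probability is assumed.

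**Borrowed ideas.** The queue, in which a service is unused with probability $q^n$ when $n$ customers are present, is the one Martin [11] used to construct multi-type stationary measures. The telescoping in Lemma 1 is that of the matrix ansatz of Derrida, Evans, Hakim and Pasquier [6]. Up to conventions, the number of unused services is the "$q$-soft maximum" of [4]. Lemma 1 is a close relative of the duality proved there, which is used in [4] to compute one-time distributions. The few facts about the queue that we need are proved below.

**Outline.** Let $v=1-2\rho$, and let $h(y)$ be the number of particles to the right of $y$. We construct a function $\Phi$ of the configuration which is close to $\min_y(h(y)+\rho y)$ and has exactly constant drift. The change in $\Phi$ caused by counting the second class particle is therefore a martingale. It lies in $[0,1]$ and starts at $\rho$. It is near $1$ when the particle is well to the right of the minimizer, and near $0$ when the particle is well to the left. The minimizer is at $vt+o(t)$. Since the martingale converges, $X_t/t$ cannot oscillate across $v$.

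### Notation

Put $q=L/R\in[0,1)$, with the convention $0^0=1$. For an integer $K\ge1$, let $\Omega_K$ be the finite set of $\eta\in\{0,1\}^{\mathbb Z}$ with $\eta(i)=1$ for $i\le -K$ and $\eta(i)=0$ for $i\ge K$. On $\Omega=\bigcup_K\Omega_K$ the ASEP generator is the finite sum

$$
\mathcal Lf(\eta)=\sum_i c_{\eta(i)\eta(i+1)}\big(f(\eta^{i,i+1})-f(\eta)\big),\qquad c_{10}=R,\quad c_{01}=L,\quad c_{00}=c_{11}=0,
$$

where $\eta^{i,i+1}$ is $\eta$ with the values at $i$ and $i+1$ exchanged.

Let $\eta_t$ be the configuration of first class particles, and let $\xi_t=\eta_t+\delta_{X_t}$ be the configuration of all particles. By the definition of the dynamics, the generator of the pair $(\eta_t,\xi_t)$ acts as $\mathcal L$ on functions of either coordinate.

The rightmost particle of $\xi_t$ jumps right at rate $R$, and the leftmost hole of $\eta_t$ jumps left at rate $R$. So the pair is a non-explosive Markov chain on a countable set. By the law of large numbers for Poisson processes, almost surely

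$$
\eta_t,\xi_t\in\Omega_{K_t}\quad\text{for all large }t,\qquad\text{where }K_t=\lceil 2Rt\rceil. \tag{1}
$$

## 2. A queue

Fix $\rho\in(0,1)$. Take independent random variables $B_i\in\{0,1\}$ and $G_i\in\{0,1,2,\dots\}$, $i\in\mathbb Z$, with

$$
\mathbf P(B_i=1)=\rho,\qquad \mathbf P(G_i\ge n)=q^n .
$$

They serve only to define deterministic functions on $\Omega$. We write $\mathbf P,\mathbf E$ for these variables and $\mathbb P,\mathbb E$ for the exclusion process.

Given $\eta\in\Omega$, set $Q_i=0$ to the left of the leftmost hole, and read $\eta$ from left to right using the rule

$$
Q_i=Q_{i-1}+B_i-\eta(i)+u_i,\qquad u_i=\mathbf 1\{\eta(i)=1,\ B_i=0,\ G_i\ge Q_{i-1}\}. \tag{2}
$$

Think of $Q_i\ge 0$ as a queue length. At a hole, a customer arrives with probability $\rho$. At a particle, a service is offered with probability $1-\rho$. An offered service is *unused* ($u_i=1$) with probability $q^{Q_{i-1}}$, and otherwise removes one customer.

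To the right of the last particle, the increments of $Q$ are just the $B_i$. Hence, with $w(\theta)=1-\rho+\rho e^\theta$ for $\theta\in\mathbb R$, the quantities

$$
F_\theta(\eta)=w(\theta)^{-k}\,\mathbf E\,e^{\theta Q_k},\qquad \Phi(\eta)=\rho k-\mathbf E\,Q_k
$$

do not depend on $k$, provided $\eta$ has no particle in $(k,\infty)$.

**Lemma 1.** *Let $\lambda(\theta)=(1-\rho)\big(w(\theta)^{-1}-1\big)$. Then*

$$
\mathcal LF_\theta=\lambda(\theta)F_\theta\qquad\text{and}\qquad \mathcal L\Phi=\rho(1-\rho).
$$

*Proof.* Write $\langle n|$ for the point mass at $n\ge0$, viewed as a row vector. An arrival and an offered service have transition matrices $A$ and $S$, where

$$
\langle n|A=\langle n+1|,\qquad \langle n|S=q^n\langle n|+(1-q^n)\langle n-1| .
$$

Reading a hole and reading a particle have transition matrices

$$
P_0=(1-\rho)I+\rho A,\qquad P_1=\rho I+(1-\rho)S .
$$

Row $n$ of $SA-I$ is $q^n(\langle n+1|-\langle n|)$, and row $n$ of $AS-I$ is $q$ times this. So $R(AS-I)=L(SA-I)$. Since $R-L=1$, it follows that

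$$
R(AS-SA)=I-SA,\qquad L(SA-AS)=AS-I .
$$

Together with $P_0P_1-P_1P_0=\rho(1-\rho)(AS-SA)$, this gives

$$
c_{ab}\,(P_bP_a-P_aP_b)=(1-\rho)\,(P_aS^b-S^aP_b),\qquad a,b\in\{0,1\}, \tag{3}
$$

where $S^0=I$ and $S^1=S$. Indeed, both sides vanish if $a=b$. Both equal $\rho(1-\rho)(I-SA)$ if $(a,b)=(1,0)$, and both equal $\rho(1-\rho)(AS-I)$ if $(a,b)=(0,1)$.

Let $\eta\in\Omega_K$. Only the bonds $(i,i+1)$ with $-K\le i<K$ allow a jump. For $\eta$, and for every configuration one jump away from it, there is no particle in $(K,\infty)$ and the law of $Q_k$ for $k\ge -K$ is given by

$$
\mu_k(\eta)=\langle 0|P_{\eta(-K)}P_{\eta(-K+1)}\cdots P_{\eta(k)} .
$$

Let $\nu_j$ be the product $\mu_K(\eta)$ with the factor at site $j$ replaced by $S^{\eta(j)}$. By (3), the bond $(i,i+1)$ contributes $(1-\rho)(\nu_{i+1}-\nu_i)$ to $\mathcal L\mu_K(\eta)$, so the sum telescopes. We have $\nu_K=\mu_{K-1}(\eta)$ because $\eta(K)=0$. We have $\nu_{-K}=\mu_K(\eta)$ because $\eta(-K)=1$ and $\langle0|S=\langle0|=\langle0|P_1$. Thus

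$$
\mathcal L\mu_K(\eta)=(1-\rho)\big(\mu_{K-1}(\eta)-\mu_K(\eta)\big).
$$

Integrating $n\mapsto w(\theta)^{-K}e^{\theta n}$ against these finitely supported measures gives the first identity. For the second, differentiate the first at $\theta=0$, using $F_0=1$, $\partial_\theta F_\theta|_{\theta=0}=-\Phi$, $\lambda(0)=0$ and $\lambda'(0)=-\rho(1-\rho)$. ∎

For the rest of this section, let $\eta$ and $\xi=\eta+\delta_x$ both belong to $\Omega_K$, so that $|x|<K$. Let $Q$ and $u$ refer to the queue of $\xi$, and put

$$
M=\Phi(\xi)-\Phi(\eta),\qquad N=\sum_{i=x}^K u_i .
$$

**Lemma 2.** *We have $M=\mathbf E\big[(1-u_x)q^N\big]$. In particular,*

$$
0\le\mathbf P(N=0)\le M\le \mathbf E\,q^N\le1 .
$$

*Proof.* Let $Q'$ be the queue of $\eta$, built from the same $B$ and $G$. Then $M=\mathbf E[Q'_K-Q_K]$. By (2), the difference $Q'_i-Q_i$ equals $0$ for $i<x$ and $1-u_x$ for $i=x$. At a site $i>x$, a difference of $0$ stays $0$. A difference of $1$ stays $1$, unless $u_i=1$ and $G_i=Q_{i-1}$, in which case it becomes $0$. So $Q_K'-Q_K$ is the indicator of the event

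$$
\{u_x=0\}\cap\{G_i>Q_{i-1}\text{ for every }i\in(x,K]\text{ with }u_i=1\}.
$$

Condition on the values of $(B_i,u_i)_{|i|\le K}$. This fixes the path $Q$ and constrains each $G_i$ separately, so the $G_i$ remain independent. Where $u_i=1$, the constraint is $G_i\ge Q_{i-1}$, and strict inequality then has conditional probability $q$. The event above therefore has conditional probability $(1-u_x)q^N$. ∎

We now compare $\Phi$ and $M$ with a minimization problem. For $y\in\mathbb Z$ define

$$
V(y)=\rho y+\sum_{i>y}\xi(i),\qquad\text{and let}\qquad \Delta=\min_{y\ge x}V(y)-\min_{y<x}V(y).
$$

Since $V(i)-V(i-1)=\rho-\xi(i)$, the function $V$ decreases on $(-\infty,-K]$ and increases on $[K,\infty)$.

**Lemma 3.** *There is a constant $C$, depending only on $q$, such that*

(a) $\;|\Phi(\xi)-\min V|\le C\sqrt K$;

(b) $\;|M-\mathbf 1\{\Delta>0\}|\le C\sqrt K/|\Delta|$ *whenever $\Delta\neq0$.*

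*Proof.* Put $W(j,k)=\sum_{j<i\le k}(B_i-\rho)$ and

$$
Z=\max_{|i|\le K}G_i+\max_{-K\le j\le k\le K}|W(j,k)| .
$$

Then $\mathbf EZ=O(\sqrt K)$. For the first term use $\mathbf E\max_i G_i\le(\sum_i\mathbf E G_i^2)^{1/2}$, and for the second use Doob's $L^2$ inequality. Summing (2) gives

$$
Q_k-Q_j=V(k)-V(j)+W(j,k)+\sum_{j<i\le k}u_i,\qquad j\le k. \tag{4}
$$

Also by (2),

$$
u_i=1\quad\Longrightarrow\quad Q_i=Q_{i-1}\le G_i. \tag{5}
$$

We claim that

$$
\Big|\,Q_k-\big(V(k)-\min_{y\le k}V(y)\big)\Big|\le Z\qquad\text{for }|k|\le K. \tag{6}
$$

For the lower bound on $Q_k$, apply (4) with $j\in[-K,k]$ minimizing $V$ on $(-\infty,k]$, and use $Q_j\ge0$ and $u_i\ge0$. For the upper bound, let $j$ be the last site in $(-K,k]$ with $u_j=1$, or $j=-K$ if there is none. The sum in (4) then vanishes, and $Q_j\le G_j$ by (5) or because $Q_{-K}=0$. So $Q_k\le V(k)-V(j)+Z$, which proves (6).

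(a) Take $k=K$ in (6), note that $V(K)=\rho K$, and take expectations.

(b) Suppose $\Delta>0$. On the event $2Z<\Delta$, (6) gives $Q_k\ge\Delta-Z>G_k$ for all $k\in[x,K]$, so $N=0$ by (5). Lemma 2 and Markov's inequality yield

$$
0\le 1-M\le\mathbf P(2Z\ge\Delta)\le 2\,\mathbf EZ/\Delta .
$$

Suppose $\Delta<0$. Then $V$ attains its minimum at some $k\in[x,K]$. Use (4) with $j=x-1$, and then (6) at the site $x-1$:

$$
N\ \ge\ \big(V(x-1)-Q_{x-1}\big)-V(k)-Z\ \ge\ \min_{y<x}V(y)-V(k)-2Z\ =\ |\Delta|-2Z .
$$

Lemma 2 now yields

$$
0\le M\le q^{|\Delta|/2}+\mathbf P(4Z>|\Delta|)\le q^{|\Delta|/2}+4\,\mathbf EZ/|\Delta| .
$$

This proves (b), because $sq^{s/2}$ is bounded for $s>0$. ∎

## 3. Proof of the theorem

Write $M_t^\rho$, $V_t^\rho$ and $\Delta_t^\rho$ for the quantities of Section 2 evaluated at $(\eta,\xi,x)=(\eta_t,\xi_t,X_t)$. Let

$$
\underline U=\liminf_{t\to\infty}X_t/t,\qquad \overline U=\limsup_{t\to\infty}X_t/t .
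$$

**Step 1: two martingales.** By Lemma 1 and Dynkin's formula, the processes

$$
e^{-\lambda(\theta)t}F_\theta(\xi_t)\qquad\text{and}\qquad M^\rho_t=\Phi(\xi_t)-\Phi(\eta_t)
$$

are martingales when stopped at the exit time of $(\eta_t,\xi_t)$ from the finite set $\Omega_K\times\Omega_K$. These exit times tend to infinity with $K$, so both processes are local martingales.

The first is positive, hence a supermartingale, hence almost surely bounded in $t$. The second takes values in $[0,1]$ by Lemma 2, so it is a martingale and converges almost surely and in $L^1$ to a limit $M^\rho_\infty$.

For the step configuration whose last particle is at $k$, we have $Q_k=0$ and so $\Phi=\rho k$. Thus $\Phi(\xi_0)=0$ and $\Phi(\eta_0)=-\rho$, which gives

$$
\mathbb E\,M^\rho_\infty=M^\rho_0=\rho. \tag{7}
$$

From now on we work on the event of probability one on which (1) holds and the boundedness and convergence above hold for all rational $\rho\in(0,1)$ and all rational $\theta$.

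**Step 2: a law of large numbers.** For large $t$, Jensen's inequality in the definition of $F_\theta(\xi_t)$, with $k=K_t$, gives

$$
-\theta\,\Phi(\xi_t)\le\log F_\theta(\xi_t)+K_t\big(\log w(\theta)-\rho\theta\big).
$$

By Step 1, $\log F_\theta(\xi_t)-\lambda(\theta)t$ is bounded above. Therefore

$$
\limsup_{t\to\infty}\frac{-\theta\,\Phi(\xi_t)}{t}\le\lambda(\theta)+2R\big(\log w(\theta)-\rho\theta\big)=-\theta\rho(1-\rho)+O(\theta^2).
$$

Divide by $|\theta|$ and let $\theta\to0$ through the rationals from each side. This shows that $\Phi(\xi_t)/t\to\rho(1-\rho)$. By Lemma 3(a),

$$
\min V^\rho_t=\rho(1-\rho)\,t+o(t)\qquad\text{for every rational }\rho\in(0,1). \tag{8}
$$

**Step 3: the martingale detects the side.** Fix a rational $\rho\in(0,1)$ and put $v=1-2\rho$. Let $\varepsilon\ne0$ be rational with $\rho-\varepsilon\in(0,1)$. Since $V_t^\rho(y)=V_t^{\rho-\varepsilon}(y)+\varepsilon y$, (8) gives

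$$
V^\rho_t(y)-\min V^\rho_t\ \ge\ \varepsilon y+\min V_t^{\rho-\varepsilon}-\min V_t^\rho\ =\ \varepsilon(y-vt)-\varepsilon^2t+o(t), \tag{9}
$$

where the $o(t)$ term does not depend on $y$.

Suppose $\overline U>v$. Choose such an $\varepsilon>0$ so that $X_t\ge(v+2\varepsilon)t$ along a sequence of times tending to infinity. At all large times in this sequence, (9) gives

$$
V_t^\rho(y)-\min V_t^\rho\ge\varepsilon^2t/2\qquad\text{for all }y\ge X_t .
$$

The minimum is then attained to the left of $X_t$, and $\Delta^\rho_t\ge\varepsilon^2t/2$. By Lemma 3(b) with $K=K_t$, we have $M_t^\rho\to1$ along the sequence. Hence $M^\rho_\infty=1$.

Suppose $\underline U<v$. Choose such an $\varepsilon<0$ so that $X_t\le(v+2\varepsilon)t$ along a sequence of times tending to infinity. Now (9) gives the same lower bound for all $y<X_t$, so $\Delta^\rho_t\le-\varepsilon^2t/2$ at all large times in the sequence. By Lemma 3(b), $M^\rho_\infty=0$.

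We have shown that almost surely, for every rational $v\in(-1,1)$,

$$
\mathbf 1\{\overline U>v\}\ \le\ M_\infty^{(1-v)/2}\ \le\ \mathbf 1\{\underline U\ge v\}. \tag{10}
$$

**Step 4: conclusion.** Taking expectations in (10) and using (7), we get

$$
\mathbb P(\overline U>v)\ \le\ \frac{1-v}{2}\ \le\ \mathbb P(\underline U\ge v)\qquad\text{for rational }v\in(-1,1). \tag{11}
$$

Letting $v\to\pm1$ shows that $-1\le\underline U\le\overline U\le1$ almost surely. By (10), no rational $v\in(-1,1)$ lies strictly between $\underline U$ and $\overline U$. Hence $U=\lim_{t\to\infty} X_t/t$ exists almost surely.

Finally, approximate any $v\in(-1,1)$ by rationals from both sides in (11). This gives $\mathbb P(U>v)=(1-v)/2$, so $U$ is uniform on $[-1,1]$. ∎

**Remark (finite perturbations of the step).** The exact form of the initial condition was used only to compute $M_0^\rho$. Take any $\eta_0\in\Omega$ and any $X_0$ with $\eta_0(X_0)=0$. Then $M_0^\rho$ is a polynomial in $\rho$. It equals $0$ at $\rho=0$, where there are no arrivals, and $1$ at $\rho=1$, where there are no services. The same proof therefore shows that $U$ exists almost surely and that

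$$
\mathbb P(U>1-2\rho)=M_0^\rho,\qquad 0<\rho<1 .
$$

By the Markov property, $M_t^\rho$ is thus the conditional probability of $\{U>1-2\rho\}$ given the process up to time $t$. As an example, exchange the contents of sites $-1$ and $0$ in the step. Lemma 2 gives $M_0^\rho=\rho\,(\rho+q(1-\rho))$, which agrees with the limit in distribution computed for this configuration in the introduction of [3].
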